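\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\ch}{child}

\title{A short proof of the approximation metatheorems for classes with bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák proved that weighted monotone maximization problems definable in first-order logic have
\begin{itemize}
\item constant-factor approximations on classes with bounded expansion,
\item QPTASes on classes with strongly sublinear separators, and
\item PTASes on efficiently fractionally treewidth-fragile classes.
\end{itemize}
We give a short proof of these results in their full generality. It rests on a normal form: a first-order sentence can be evaluated by counting children in boundedly many spanning trees that do not depend on the solution. To obtain it, we move each quantified variable from a vertex to its parent until it reaches the root. We also recover the accompanying subexponential exact algorithm, with a slightly smaller exponent.
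\end{abstract}

\section{Introduction}

\textsc{Maximum Independent Set}, its weighted and distance versions, and \textsc{Maximum $3$-Colorable Induced Subgraph} share two features. Feasibility is described by a first-order sentence, and it is preserved when vertices are removed from a solution. On general graphs, already the first of these problems is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{zuck}.

On sparse graphs the situation is much better. A fixed first-order sentence can be tested in linear time on a class with bounded expansion~\cite{dkt} (see Section~\ref{sec-bexp} for this notion), and Dvořák~\cite{meta} showed that on such a class, all problems with the two features above can be approximated within a constant factor. Most of his proof is devoted to a quantifier elimination procedure that tracks how the truth of a sentence depends on the solution. We replace this procedure by an argument of about two pages, whose output is also easier to use. We begin by stating the results.

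Fix a finite index set $I$. An \emph{$I$-tuple in a set $S$} is a family $A=(A_i)_{i\in I}$ of subsets of $S$. We write $\chi_A(v)=\{i\in I:v\in A_i\}$. A \emph{weight assignment} for a graph $G$ is a function $w:V(G)\times 2^I\to\mathbb{Z}$ with $w(v,\emptyset)=0$ for all $v$, and the weight of $A$ is $w(A)=\sum_v w(v,\chi_A(v))$.

A \emph{first-order $I$-sentence} $\varphi$ quantifies over vertices and may use equality, the adjacency predicate $E$, and unary predicates $X_i$ for $i\in I$. An $I$-tuple $A$ in $V(G)$ is a \emph{solution}, written $G,A\models\varphi$, if $\varphi$ holds in $G$ when each $X_i$ is read as $A_i$. The sentence is \emph{monotone} if replacing the sets of a solution by subsets always gives a solution. The largest weight of a solution is denoted by $\MAX(\varphi,w)$.

Throughout, $n=|V(G)|\ge 2$, arithmetic on weights takes constant time, and hidden constants depend on the sentence and the class. If there is no solution, our algorithms report this.

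\begin{theorem}[\cite{meta}]\label{thm-main}
For every monotone first-order $I$-sentence $\varphi$ and every class $\GG$ with bounded expansion, there is a constant $c\ge1$ such that the following task can be solved in linear time.
\begin{itemize}
\item Input: $G\in\GG$ and a non-negative weight assignment $w$.
\item Output: a solution of weight at least $\MAX(\varphi,w)/c$.
\end{itemize}
\end{theorem}

One may also quantify over subsets of the solution. A \emph{solution-restricted $I$-sentence} has the form
$$\textstyle(\mathsf{Q}_1X_1\subseteq\bigcup_{i\in I}X_i)\ldots(\mathsf{Q}_rX_r\subseteq\bigcup_{i\in I}X_i)\;\psi,$$
where $\mathsf{Q}_1,\ldots,\mathsf{Q}_r$ are quantifiers, $I$ is disjoint from $\{1,\ldots,r\}$, and the \emph{core} $\psi$ is a first-order $(I\cup\{1,\ldots,r\})$-sentence.

\begin{theorem}[\cite{meta}]\label{thm-mso}
Theorem~\ref{thm-main} remains true for monotone solution-restricted $I$-sentences.
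\end{theorem}

Stronger assumptions on the class give approximation schemes. A class $\GG$ has \emph{separators of order $O(m^{1-\varepsilon})$} if from every $m$-vertex subgraph of a graph in $\GG$, one can delete $O(m^{1-\varepsilon})$ vertices so that all remaining components have at most $2m/3$ vertices. It has \emph{strongly sublinear separators} if this holds for some $\varepsilon>0$.

\begin{theorem}[\cite{meta}]\label{thm-qptas}
For every monotone first-order $I$-sentence $\varphi$ and every class $\GG$ with strongly sublinear separators, there is a polynomial $P$ such that the following task can be solved in time $\exp(P(o\log n))$.
\begin{itemize}
\item Input: $G\in\GG$, a non-negative weight assignment $w$, and a positive integer $o$.
\item Output: a solution of weight at least $(1-1/o)\MAX(\varphi,w)$.
\end{itemize}
\end{theorem}

The next result needs no monotonicity. In~\cite{meta}, its exponent has an extra factor of $\log^{1/2}n$. The saving comes only from using a different algorithm to find a tree decomposition.

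\begin{theorem}\label{thm-exact}
Let $\varphi$ be a first-order $I$-sentence, let $0<\varepsilon<1$, and let $\GG$ have separators of order $O(m^{1-\varepsilon})$. For $G\in\GG$ and an arbitrary weight assignment $w$, a solution of weight $\MAX(\varphi,w)$ can be found in time $\exp(O(n^{1-\varepsilon}))$.
\end{theorem}

An \emph{$(s,\delta)$-generic cover} of $G$ is a probability distribution on sets $Y\subseteq V(G)$ such that $\Pr[S\subseteq Y]\ge\delta$ whenever $S\subseteq V(G)$ and $|S|\le s$. Its \emph{members} are the sets of positive probability, and its \emph{treewidth} is the largest value of $\tw(G[Y])$ for a member $Y$. (The covers of~\cite{meta} are uniform distributions on multisets.) A class $\GG$ is \emph{efficiently fractionally treewidth-fragile} if there are a function $f$ and a polynomial $P$ such that for $G\in\GG$ and positive integers $s$ and $o$, the members of an $(s,1-1/o)$-generic cover of treewidth at most $f(os)$ can be listed in time $f(os)P(n)$.

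\begin{theorem}[\cite{meta}]\label{thm-ptas}
For every monotone solution-restricted $I$-sentence $\varphi$ and every efficiently fractionally treewidth-fragile class $\GG$, there are a function $g$ and a polynomial $P$ such that the task of Theorem~\ref{thm-qptas} can be solved in time $g(o)P(n)$.
\end{theorem}

\subsection{Proof outline}

As in~\cite{meta}, we combine locality, covers, and optimization on graphs of small treewidth. The simplification concerns the first and the third of these. No result of~\cite{meta} is used.

\medskip
\textbf{(1) Locality, expressed by a modal formula.} Let $G^+$ be obtained from $G$ by adding a \emph{root} $\rho$ adjacent to all other vertices. The root never belongs to a set $A_i$. A \emph{parent map} is a function $p:V(G^+)\to V(G^+)$ that fixes $\rho$ and sends every other vertex to itself or to a neighbor. The \emph{$p$-children} of $v$ are the vertices $u\ne v$ with $p(u)=v$. A \emph{decoration} of $G$ consists of finitely many named parent maps and finitely many named subsets of $V(G^+)$, called \emph{colors}.

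Given a decoration and an $I$-tuple $A$, a \emph{modal formula} is true or false at each vertex of $G^+$. These formulas are defined as follows.
\begin{itemize}
\item The constant $\top$, the predicates $X_i$, and the names of colors are modal formulas, with the obvious meaning.
\item Boolean combinations of modal formulas are modal formulas.
\item If $\gamma$ is a modal formula, $p$ names a parent map, and $k\ge0$ is an integer, then $\Diamond_p^k\gamma$ is a modal formula. It is true at $v$ if $\gamma$ is true at $k$ or more $p$-children of $v$.
\end{itemize}
A modal formula \emph{accepts} $A$ if it is true at $\rho$. For example, suppose that each edge of $G$ joins a vertex to its image under one of the parent maps $p_1,\ldots,p_b$, and that $q$ sends everything to $\rho$. Then $\lnot\Diamond_q^1\bigl(X\land\bigvee_j\Diamond^1_{p_j}X\bigr)$ accepts exactly the independent sets of $G$.

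\begin{theorem}\label{thm-local}
For every first-order $I$-sentence $\varphi$ and every class $\GG$ with bounded expansion, there are an integer $s\ge 1$ and a modal formula $\alpha^*$ with the following property. For $G\in\GG$, one can compute in time $O(n)$ sets $h(v)\subseteq V(G)$ with $v\in h(v)$ and $|h(v)|\le s$, for all $v\in V(G)$. For any $Y\subseteq V(G)$, let
$$Y^\circ=\{v\in V(G):h(v)\subseteq Y\}.$$
Then one can compute in time $O(n)$ a decoration $\DD_Y$ of $G[Y]$ such that an $I$-tuple in $Y^\circ$ is a solution in $G$ if and only if $\alpha^*$ accepts it in $\DD_Y$.
\end{theorem}

\textbf{(2) Covers of small treewidth.} We use two published results. The \emph{treedepth} of a graph is the least $d$ for which there is a rooted forest on its vertices, with at most $d$ vertices on each root-to-leaf path, in which every edge of the graph joins an ancestor to a descendant. A graph of treedepth at most $s$ has treewidth less than $s$ and contains no path on $2^s$ vertices~\cite{book}.

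\begin{theorem}[Nešetřil and Ossona de Mendez~\cite{grad2}]\label{thm-ltd}
For every class $\GG$ with bounded expansion and every $s\ge1$, there is an integer $a\ge s$ such that the vertex set of any $G\in\GG$ can be split in linear time into $a$ parts (possibly empty), any $s$ of which together induce a graph of treedepth at most $s$.
\end{theorem}

Any $s$ vertices lie in one of the $c=\binom as$ unions of $s$ parts. Hence a uniformly chosen union is an $(s,1/c)$-generic cover of treewidth less than $s$.

\begin{theorem}[Dvořák~{\cite[Corollary~8]{sep}}]\label{thm-thin}
For every class $\GG$ with strongly sublinear separators, there are a polynomial $P_0$ and a polynomial-time algorithm that takes $G\in\GG$ and an integer $1\le\ell\le n$ and returns a $(1,1-1/\ell)$-generic cover of $G$ with at most $n$ members and treewidth at most $P_0(\ell\log n)$.
\end{theorem}

By the union bound, this cover is also $(s,1-s/\ell)$-generic.

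\medskip
\textbf{(3) Optimization on graphs of small treewidth.} For Theorems~\ref{thm-main}, \ref{thm-mso} and~\ref{thm-ptas}, the optimization form of Courcelle's theorem suffices. The treewidth of a structure with unary and binary relations is that of the graph joining distinct related elements.

\begin{theorem}[\cite{als,bod,bpt,cour}]\label{thm-courcelle}
Let $\theta$ be a monadic second-order formula with free set variables $X_i$ for $i\in I$, over unary and binary relations. There is a function $g$ such that, for an $m$-element structure of treewidth at most $t$ and a weight assignment, one can in time $g(t)m$ find a heaviest $I$-tuple satisfying $\theta$ or decide that no tuple satisfies it.
\end{theorem}

Theorems~\ref{thm-qptas} and~\ref{thm-exact} need a single-exponential dependence on the treewidth. For modal formulas, this is routine dynamic programming.

\begin{theorem}\label{thm-dp}
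Fix a modal formula $\alpha$. For a decorated graph $H$, a set $U\subseteq V(H)$ and a weight assignment, one can in time $2^{O(\tw(H)+1)}|V(H^+)|$ find a heaviest $I$-tuple in $U$ accepted by $\alpha$ or decide that no such tuple is accepted.
\end{theorem}

These ingredients give the results stated above.

\begin{proof}[Proof of Theorems~\ref{thm-main}, \ref{thm-mso}, \ref{thm-qptas} and~\ref{thm-ptas}]
Regard a first-order sentence as a solution-restricted one with $r=0$. In all cases $\GG$ has bounded expansion (see Section~\ref{sec-bexp}), so Theorem~\ref{thm-local} applies to the core of $\varphi$ and yields $s$, $\alpha^*$ and $h$. Choose an $(s,\delta)$-generic cover as follows.
\begin{itemize}
\item For Theorems~\ref{thm-main} and~\ref{thm-mso}, use Theorem~\ref{thm-ltd}, with $\delta=1/c$.
\item For Theorem~\ref{thm-qptas}, use Theorem~\ref{thm-thin} with $\ell=os$, so that $\delta=1-1/o$. If $os>n$, use instead the single set $V(G)$, for which the treewidth is less than $os$.
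\item For Theorem~\ref{thm-ptas}, use the assumption on $\GG$, with $\delta=1-1/o$.
\end{itemize}
For each member $Y$, we find a heaviest solution $A^Y$ among the $I$-tuples in $Y^\circ$. We return the best of these.

For Theorem~\ref{thm-qptas}, we find $A^Y$ by applying Theorem~\ref{thm-dp} to $\alpha^*$, $G[Y]$, $\DD_Y$ and $U=Y^\circ$. In the other cases, note that for a tuple in $Y^\circ$, the set quantifiers of $\varphi$ range over subsets of $Y^\circ$. We may therefore replace the core by the statement that $\alpha^*$ is true at $\rho$ in $\DD_Y$. This statement is first-order in the structure on $Y\cup\{\rho\}$ whose relations are the colors, the sets $\{\rho\}$ and $Y^\circ$, and the graphs of the parent maps. The structure has treewidth at most $\tw(G[Y])+1$, and Theorem~\ref{thm-courcelle} finds $A^Y$. Summing over the members gives the claimed running times.

Let $A$ be an optimal solution, and draw $Y$ from the cover. By monotonicity, $(A_i\cap Y^\circ)_{i\in I}$ is a solution. Since $|h(v)|\le s$, each vertex lies in $Y^\circ$ with probability at least $\delta$. The weights are non-negative, so
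$$\mathbb{E}\bigl[w(A^Y)\bigr]\ge\sum_{v\in V(G)}\Pr[v\in Y^\circ]\cdot w(v,\chi_A(v))\ge\delta\, w(A).$$
Hence the returned solution has weight at least $\delta\MAX(\varphi,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Deleting separators recursively shows that
$$\tw(G)=O\Bigl(\sum_{j\ge0}\bigl((2/3)^jn\bigr)^{1-\varepsilon}\Bigr)=O(n^{1-\varepsilon}).$$
Apply Theorem~\ref{thm-local} with $Y=Y^\circ=V(G)$, and then Theorem~\ref{thm-dp}.
\end{proof}

We prove Theorems~\ref{thm-local} and~\ref{thm-dp} in Section~\ref{sec-normal}, using a normal form that is established in Section~\ref{sec-elim}.

\subsection{Bounded expansion}\label{sec-bexp}

A class $\GG$ has \emph{bounded expansion} if for every $r\ge0$ there is a bound on the average degree of all graphs that arise from subgraphs of members of $\GG$ by contracting disjoint connected subgraphs of radius at most $r$. In particular, graphs in $\GG$ have $O(n)$ edges. Classes of bounded degree and proper minor-closed classes are examples~\cite{book}. So are classes with strongly sublinear separators~\cite{dn} and fractionally treewidth-fragile classes~\cite{frag}. Apart from the bound on the number of edges, we use bounded expansion only through Theorem~\ref{thm-ltd}.

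\subsection{Related work}

Approximation schemes for first-order problems on proper minor-closed classes were obtained by Dawar et al.~\cite{dgks}, using the layering method of Baker~\cite{baker}. Dvořák and Lahiri~\cite{dl} treated problems defined by distances on fractionally treewidth-fragile classes.

The closest work is~\cite{meta}, and we know of no other proof of its theorems. We take from it the overall plan, the sets $h(v)$, the averaging argument, the use of depth-first search trees, and the idea of recording the dependence on the solution by counting children. Its counters are essentially our operators $\Diamond_p^k$, and a count similar to~\eqref{eq-count} below is the final step of its elimination.

The main difference is that we never describe the relative position of the variables in a tree. We remove only the lowest level of a quantifier, and then repeat. Moreover, one modal formula serves for all the applications. Table~\ref{tab} lists what this replaces.

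\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.9cm}|p{4.7cm}|p{3.8cm}|}
\hline
Step & In~\cite{meta} & Here\\
\hline\hline
A quantifier over a tree & templates for all terms, rewriting of terms and templates, counters along the template & replace the variable by its parent (Lemma~\ref{lem-lift})\\
\hline
Normal form & ordered counters with triggers, and global counts & a modal formula evaluated at the root\\
\hline
Passing to $G[Y]$ & censuses and shadows & lower the thresholds\\
\hline
Single-exponential algorithm & bound the number of equivalence classes across a separation & guess the true subformulas and check by counting\\
\hline
\end{tabular}
\caption{The two proofs compared.}\label{tab}
\end{table}

Quantifier elimination on classes with bounded expansion is due to Dvořák, Král' and Thomas~\cite{dkt}. Reducing it to colored forests by means of Theorem~\ref{thm-ltd} is standard, and our reduction follows this pattern; see~\cite{gk,pst,sbe}. Other elimination procedures for unary functions appear in~\cite{do,ks}. Toruńczyk~\cite{tor} compiles queries on these classes into circuits of bounded depth and fan-out, a representation close in spirit to our normal form. Modalities that count go back at least to Fine~\cite{fine}. Pilipczuk~\cite{pil} showed that they lead to algorithms single-exponential in the treewidth, and Theorem~\ref{thm-dp} is a weighted version of a special case of his result, proved by his method.

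\section{The normal form and its applications}\label{sec-normal}

The normal form is as follows. The formula in it does not depend on the graph, and the decoration does not depend on the tuple.

\begin{theorem}\label{thm-normal}
For every first-order $I$-sentence $\varphi$ and every class $\GG$ with bounded expansion, there are a modal formula $\alpha$ and a linear-time algorithm that computes a decoration $\DD$ of any $G\in\GG$ such that, for all $I$-tuples $A$ in $V(G)$,
$$G,A\models\varphi\quad\text{if and only if}\quad\text{$\alpha$ accepts $A$ in $\DD$.}$$
\end{theorem}

In a modal formula, information travels only from children to parents, and each vertex has boundedly many parents. This is the reason for locality.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Take $\alpha$ and $\DD$ from Theorem~\ref{thm-normal}. Suppose that $\alpha$ mentions $b$ parent maps and that its operators $\Diamond$ are nested to depth $\ell$. Let $h_j(v)$ consist of the vertices reachable from $v$ by at most $j$ applications of these maps. Set $h(v)=h_\ell(v)\setminus\{\rho\}$ and $s=(b+1)^\ell$.

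By induction, the truth at $u$ of a subformula of nesting depth $j$ depends on $A$ only through the values $\chi_A(v)$ with $u\in h_j(v)$. Let $A$ be an $I$-tuple in $Y^\circ$, and call the vertices of $V(G)\setminus Y$ \emph{outer}. If $u$ is outer and $u\in h_\ell(v)$, then $v\notin Y^\circ$, and so $\chi_A(v)=\emptyset$. Therefore:
\begin{itemize}
\item[$(*)$] At an outer vertex, every subformula of $\alpha$ has the same truth value for $A$ as for the tuple of empty sets.
\end{itemize}

Evaluate all subformulas at all vertices for the tuple of empty sets. This takes time $O(n)$. To form $\DD_Y$, restrict $\DD$ to $Y\cup\{\rho\}$, making $v$ a fixed point of $p$ whenever $p(v)$ is outer. For each subformula $\beta=\Diamond_p^k\gamma$ and each $e\in\{0,\ldots,k\}$, add a color $C_{\beta,e}$. It consists of the vertices of $Y\cup\{\rho\}$ having at least $e$ outer $p$-children at which $\gamma$ was found to be true.

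Define a translation $\beta\mapsto\beta^*$ of the subformulas of $\alpha$. It keeps atoms and Boolean connectives, and for $\beta=\Diamond_p^k\gamma$ it gives
$$\beta^*=\bigvee_{e=0}^k\bigl(C_{\beta,e}\land\Diamond_p^{k-e}\gamma^*\bigr).$$
By $(*)$, the colors account correctly for the outer children under $A$, and the remaining children are exactly the children in $\DD_Y$. By induction, at every vertex of $Y\cup\{\rho\}$, the value of $\beta^*$ in $\DD_Y$ equals that of $\beta$ in $\DD$. Applying this to $\alpha$ at $\rho$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dp}]
Let $\Sigma$ consist of the subformulas of $\alpha$ and the predicates $X_i$. A \emph{labeling} assigns a set $\sigma(v)\subseteq\Sigma$ to each vertex of $H^+$. It describes the tuple with $A_i=\{v:X_i\in\sigma(v)\}$. For $\beta=\Diamond_p^k\gamma$ in $\Sigma$, let the \emph{count} $\#_\beta(v)$ be the number of $p$-children $u$ of $v$ with $\gamma\in\sigma(u)$, capped at $k$. Call $v$ \emph{consistent} if
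\begin{itemize}
\item $\sigma(v)$ respects $\top$, the colors of $v$, and the Boolean connectives;
\item each $\beta=\Diamond_p^k\gamma$ in $\Sigma$ belongs to $\sigma(v)$ exactly when $\#_\beta(v)=k$;
\item no $X_i$ belongs to $\sigma(v)$ if $v\notin U$, and $\alpha\in\sigma(v)$ if $v=\rho$.
\end{itemize}
If all vertices are consistent, then by induction on subformulas, $\sigma(v)$ is the set of formulas of $\Sigma$ true at $v$. Hence such labelings correspond exactly to the accepted tuples in $U$.

Let $t=\tw(H^+)\le\tw(H)+1$. A tree decomposition of $H^+$ of width at most $5t+4$ can be found in time $2^{O(t)}|V(H^+)|$~\cite{five}. Convert it to a nice decomposition with empty root and leaf bags, in which each edge is introduced exactly once~\cite[Chapter~7]{pa}.

A \emph{state} at a node specifies, for each vertex of the bag, its label and its counts over the edges introduced so far. There are $2^{O(t)}$ states. For each state, we store the largest total weight of the forgotten vertices, over those labelings of the vertices introduced so far that produce this state and make all forgotten vertices consistent. The tables are computed as follows.
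\begin{itemize}
\item An introduced vertex receives an arbitrary label and zero counts.
\item An introduced edge updates the counts of its ends, as dictated by their labels and the parent maps.
\item When a vertex is forgotten, its counts are final. We check that it is consistent and add its weight (zero for $\rho$).
\item At a join, we combine two states with the same labels, adding their weights and their counts, the latter with capping.
\end{itemize}
Each node takes time $2^{O(t)}$. The root holds the optimum, and backtracking recovers the tuple.
\end{proof}

\section{Eliminating the quantifiers}\label{sec-elim}

In this section, variables range over $V(G^+)$. A \emph{term} is obtained by applying parent maps to a variable or to the constant $\rho$. A \emph{plain formula} is a Boolean combination of atoms $t=t'$ and $\gamma(t)$, where $t$ and $t'$ are terms and $\gamma$ is a modal formula. The atom $\gamma(t)$ says that $\gamma$ is true at $t$. A plain formula is \emph{$p$-plain} if no parent map other than $p$ occurs in its terms; its modal formulas may use any maps.

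A parent map $p$ has \emph{height at most $d$} if $p^d(v)=\rho$ for all $v$. It then describes a spanning tree of $G^+$ rooted at $\rho$. We first eliminate a quantifier over one such tree.

\begin{lemma}\label{lem-lift}
For every $d\ge0$ and every $p$-plain formula $\psi(\bar x,y)$, there is a $p$-plain formula $\psi'(\bar x)$ that is equivalent to $\exists y\,\psi$ for all $I$-tuples and all decorations in which $p$ has height at most $d$.
\end{lemma}
\begin{proof}
Write $\ch(y,z)$ for $p(y)=z\land y\ne z$. We first eliminate the quantifier from
\begin{equation}\label{eq-child}
\exists y\,\bigl(\ch(y,z)\land\psi\bigr),
\end{equation}
where $z$ is a new variable. Replace each subterm $p(y)$ of $\psi$ by $z$, and each atom $y=y$ by $\rho=\rho$. Now $y$ occurs in $\psi$ only in atoms $\gamma(y)$ and $y=t$, where $t$ does not contain $y$. Put $\psi$ into disjunctive normal form, treat each disjunct separately, and move the literals without $y$ out of the quantifier. If a literal $y=t$ is present, substitute $t$ for $y$ and drop the quantifier. Otherwise, after merging the modal literals into one, we are left with
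$$\exists y\,\bigl(\ch(y,z)\land\gamma(y)\land y\ne t_1\land\ldots\land y\ne t_m\bigr).$$
This says that the set $N$ of $p$-children of $z$ satisfying $\gamma$ is not contained in $\{t_1,\ldots,t_m\}$. For $K\subseteq\{1,\ldots,m\}$, let $\theta_K$ be the $p$-plain formula saying that the $t_i$ with $i\in K$ are pairwise distinct and satisfy $\ch(t_i,z)\land\gamma(t_i)$. Then the condition is equivalent to
\begin{equation}\label{eq-count}
\bigwedge_{K\subseteq\{1,\ldots,m\}}\Bigl(\theta_K\Rightarrow\bigl(\Diamond_p^{|K|+1}\gamma\bigr)(z)\Bigr).
\end{equation}
Indeed, if $N$ has an element different from all $t_i$, then $\theta_K$ implies $|N|>|K|$. If it has none, then \eqref{eq-count} fails for a set $K$ that lists each element of $N$ once. Thus \eqref{eq-child} is equivalent to a $p$-plain formula $\psi^\uparrow(\bar x,z)$.

We now show by induction on $j$, for all $p$-plain $\psi$ at once, that $\exists y\,(p^j(y)=\rho\land\psi)$ is equivalent to a $p$-plain formula. For $j=0$, this formula is $\psi(\bar x,\rho)$. For $j>0$, the vertex $y$ is either the root or a child of its parent $z$, and so
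$$\exists y\,\bigl(p^j(y)=\rho\land\psi\bigr)\iff\psi(\bar x,\rho)\lor\exists z\,\bigl(p^{j-1}(z)=\rho\land\psi^\uparrow(\bar x,z)\bigr).$$
The induction hypothesis applies to the right-hand side. The case $j=d$ is the lemma.
\end{proof}

To use this lemma, we need trees that can take over the role of other relations. Two vertices are \emph{$q$-comparable} if one is the image of the other under $q^i$ for some $i\ge0$.

\begin{lemma}\label{lem-trees}
Let $\GG$ have bounded expansion and let $s\ge1$. There is an integer $c$ such that for $G\in\GG$, one can compute in linear time parent maps $q_1,\ldots,q_c$ of height at most $2^s$ with the following property. For every set $S$ of at most $s$ vertices of $G^+$, there is $j$ such that any two adjacent vertices of $S$ are $q_j$-comparable.
\end{lemma}
\begin{proof}
Let $Y_1,\ldots,Y_c$ be the unions of $s$ parts from Theorem~\ref{thm-ltd}. Take a depth-first search forest of $G[Y_j]$. Let $q_j$ send its non-root vertices to their parents, and all other vertices of $G^+$ to $\rho$. Since $G[Y_j]$ has no path on $2^s$ vertices, $q_j$ has height at most $2^s$. The ends of every edge of $G[Y_j]$ are $q_j$-comparable, and $\rho$ is $q_j$-comparable with every vertex. It thus suffices to choose $j$ with $S\setminus\{\rho\}\subseteq Y_j$.
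\end{proof}

A binary relation $R$ on $V(G^+)$ can be stored in colors along a parent map $q$ of height at most $d$. For $0\le i\le d$, introduce the colors $U_i=\{v:(v,q^i(v))\in R\}$ and $D_i=\{v:(q^i(v),v)\in R\}$. They can be computed in time $O(n+|R|)$ when $d$ is fixed. The $q$-plain formula
$$R^q(x,y)=\bigvee_{i=0}^d\Bigl(\bigl(q^i(x)=y\land U_i(x)\bigr)\lor\bigl(q^i(y)=x\land D_i(y)\bigr)\Bigr)$$
holds exactly when $(x,y)\in R$ and the vertices $x$ and $y$ are $q$-comparable.

\begin{proof}[Proof of Theorem~\ref{thm-normal}]
Restrict the quantifiers of $\varphi$ to vertices other than $\rho$, so that it can be evaluated in $G^+$, and express $\forall$ through $\exists$. We prove by induction that each subformula is equivalent to a plain formula with no new free variables. The plain formula will depend only on the subformula and on $\GG$. The equivalence will hold for all $I$-tuples, in a decoration computed from $G$ alone in linear time. Decorations obtained in different steps are combined using distinct names.

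Equalities and atoms $X_i(x)$ are plain, and plain formulas are closed under Boolean connectives. The atom $E(x,y)$ is equivalent to $\bigvee_jE^{q_j}(x,y)$, where the maps $q_j$ come from Lemma~\ref{lem-trees} with $s=2$.

It remains to handle $\exists y\,\psi$, where $\psi$ is plain. Let $t_1,\ldots,t_s$ list $y$ and all terms of $\psi$, including subterms. Introduce new variables $y_1,\ldots,y_s$ for their values. Form $\psi_0$ by replacing each argument $t_a$ of an atom of $\psi$ by $y_a$, and adding the conjunct $y_a=t_a$ whenever $t_a$ is a variable or $\rho$. No parent map occurs in the terms of $\psi_0$, and $\exists y\,\psi$ is equivalent to
\begin{equation}\label{eq-flat}
\exists y\,\exists y_1\ldots\exists y_s\,\Bigl(\psi_0\land\bigwedge_{t_b=p(t_a)}p(y_a)=y_b\Bigr).
\end{equation}
Here the conjunction runs over all $a$, $b$ and $p$ such that $t_b$ is the term $p(t_a)$.

Take $q_1,\ldots,q_c$ from Lemma~\ref{lem-trees} for this $s$. Let $\psi_j$ be the quantifier-free part of~\eqref{eq-flat} with each $p(y_a)=y_b$ replaced by $R_p^{q_j}(y_a,y_b)$, where $R_p=\{(v,p(v)):v\in V(G^+)\}$. Any values satisfying $\psi_j$ are witnesses for~\eqref{eq-flat}. Conversely, given witnesses for~\eqref{eq-flat}, choose $j$ by Lemma~\ref{lem-trees} for $S=\{y_1,\ldots,y_s\}$. Whenever $p(y_a)=y_b$, these two vertices are equal or adjacent, and hence $q_j$-comparable. So the witnesses satisfy $\psi_j$. Therefore
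$$\exists y\,\psi\iff\bigvee_{j=1}^c\exists y\,\exists y_1\ldots\exists y_s\,\psi_j.$$
Each $\psi_j$ is $q_j$-plain, and $s+1$ applications of Lemma~\ref{lem-lift} remove its quantifiers. This completes the induction.

Finally, $\varphi$ itself is equivalent to a plain formula without variables. All its terms evaluate to $\rho$, since every parent map fixes $\rho$. It is therefore equivalent to a Boolean combination of atoms $\gamma(\rho)$, that is, to $\alpha(\rho)$ for a single modal formula $\alpha$.
\end{proof}

\end{document}
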